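# Solving polynomial eigenvalue problems relative to the Newton polygon: backward stability, nearly linear time, and localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tropical roots were brought to matrix polynomials in order to locate and stably compute eigenvalues when the coefficient norms vary widely. We prove three results for $n\times n$ polynomials of arbitrary degree $d$.

1. We give a product linearization whose ordinary normwise errors yield the spectrum of a single nearby polynomial, with each coefficient error small relative to the Newton polygon. This removes the unproved "graded QZ" hypothesis of earlier stability analyses.
2. We give a randomized algorithm, with a complete convergence proof, that computes all eigenpairs to such a backward error in $d\,n^{\omega+o(1)}$ bit operations, up to logarithmic factors.
3. We bound each eigenvalue on both sides by its own tropical root, with no separation hypothesis. We also show that well-conditioned coefficients alone give no polynomial bound.

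## 1. Introduction

Let $P(z)=\sum_{j=0}^d A_jz^j$, with $A_j\in\mathbb C^{n\times n}$, $d\ge1$ and $A_0,A_d\neq0$. Put $D=d+1$. Matrix norms are spectral norms, and $\sigma_1\ge\dots\ge\sigma_n$ denote singular values. If $\det P\not\equiv0$, then $P$ is *regular*, and its spectrum is the multiset of zeros of $\det P$, completed to $nd$ points by $\infty$. The input to our algorithms need not be regular.

Given weights $a_0,\dots,a_d\ge0$ with $a_0a_d>0$, let $(\hat a_j)$ be their least log-concave majorant, that is, the Newton polygon. Set
$$w(r)=\max_j a_jr^j=\max_j\hat a_jr^j,\qquad \alpha_j=\hat a_{j-1}/\hat a_j .$$
The numbers $\alpha_1\le\dots\le\alpha_d$ are the *tropical roots*. For a matrix or row polynomial $X=\sum_{j\le d}X_jz^j$, put
$$\|X\|_a=\max_j\|X_j\|/\hat a_j .$$
Unless other weights are specified, $a_j=\|A_j\|$, and we then write $\|X\|_P$.

The quantity $\|\tilde P-P\|_P$ is the matrix form of the min-max backward error of Tisseur and Van Barel [20]. If it is at most $\varepsilon$, every finite eigenpair of $\tilde P$ satisfies $\|P(\lambda)v\|\le D\varepsilon\,w(|\lambda|)\|v\|$. By Tisseur's formula [19], that pair is exact for a perturbation with $\|\Delta A_j\|\le D\varepsilon\|A_j\|$ for all $j$.

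Computing the spectrum of one such $\tilde P$ therefore gives coefficientwise backward stability, and also guarantees that no eigenvalue is lost or duplicated. One cannot demand a single $\tilde P$ with roundoff-level errors relative to each $\|A_j\|$. This is impossible already for scalar quadratics [14].

### Previous results

**Stability.** Tropical scaling is due to Gaubert and Sharify [9], and the quadratic case is analysed in [10, 23]. The solvers of [20, 21] work well in experiments. However, the stability proof in [20], given for scalar polynomials, assumes that the QZ algorithm commits specially graded errors.

Pérez [18] (October 2026) records that this assumption remains open. He proves bounds for individual eigenpairs using up to $2(d-1)$ pencils. He notes that this does not yet give a stable eigensolver, since both the recovery of computed eigenvectors and the assembly of a complete spectrum remain unresolved.

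**Complexity.** The structured method of [2] takes $O(d^2n^3)$ flops under the usual convergence assumption. The provably convergent methods [3, 8], applied to a linearization, cost about $(nd)^\omega$ operations, where $\omega$ is the exponent of matrix multiplication. None of these controls errors relative to the Newton polygon.

The determinant can be computed in $\tilde O(dn^\omega)$ exact field operations [13], but that count ignores the size of the numbers. For *scalar* polynomials, Moroz [15] and Imbach and Moroz [12] obtained bit complexity nearly linear in $d$ for well-conditioned roots.

**Localization.** Order the eigenvalues by increasing modulus. For $n=1$, Ostrowski [17] showed that $|\lambda_i|/\alpha_i\in[1/(2d),2d]$. For matrices, Akian, Gaubert and Sharify [1] proved one-sided bounds for products of eigenvalues. The two-sided estimates in [1, 16] match eigenvalues with their own tropical roots only when those roots are well separated and certain coefficients are well conditioned.

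### New results

Put $M_j=A_j/\hat a_j$ and $M=[M_0\ \cdots\ M_d]$. Let $S_-,S_+\in\mathbb C^{nd\times nD}$ select blocks $0,\dots,d-1$ and blocks $1,\dots,d$ of a vector, respectively. Let $Z\in\mathbb C^{nD\times nd}$ have orthonormal columns and satisfy $MZ=0$. A QR factorization of $M^*$ provides such a $Z$. Define
$$s=\max\{1,\lceil\log_2(\alpha_d/\alpha_1)\rceil\},\qquad \Delta=\operatorname{diag}\big((\alpha_j/\alpha_1)^{1/s}I_n\big)_{j=1}^d ,$$
$$\mathcal L(z)=\alpha_1\,\underbrace{\Delta\cdots\Delta}_{s}\,(S_+Z)-z\,(S_-Z).$$
All $s+2$ factors have norm at most $2$. An *$\eta$-perturbation* of $\mathcal L$ is a pencil
$$\tilde{\mathcal L}(z)=\alpha_1(\Delta+E_1)\cdots(\Delta+E_s)(S_+Z+E_+)-z(S_-Z+E_-),$$
where the $E$'s are arbitrary matrices of norm at most $\eta$, and where we require only $Z^*Z=I$ and $\|MZ\|\le\eta$.

**Theorem A (stability).** *There are absolute constants $c,C>0$ with the following properties.*

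*(i) Let $0<\eta\le c/(d^3s)$. For every $\eta$-perturbation $\tilde{\mathcal L}$ there is a polynomial $\tilde P$ with*
$$\|\tilde P-P\|_P\le Cd^3s\eta$$
*such that $\det\tilde{\mathcal L}$ is a nonzero constant multiple of $\det\tilde P$. If $\tilde{\mathcal L}(\lambda)x=0$ with $x\ne0$, and $v$ is a block of $Zx$ of largest norm, then*
$$\|P(\lambda)v\|\le Cd^4s\eta\,w(|\lambda|)\|v\|.$$

*(ii) The dependence on $s$ can be removed. Let $0<\varepsilon\le1$ and $0<\eta\le c\varepsilon/(d^4\log(2d/\varepsilon))$. After the preprocessing in §2.2, $s=O(d\log(2d/\varepsilon))$. The eigenvalues of every regular $\eta$-perturbation, multiplied by explicit powers of two, then form the spectrum of one $\tilde P$ with $\|\tilde P-P\|_P\le\varepsilon$.*

The periodic QZ algorithm [5, 11] triangularizes the factors by unitary transformations, and is normwise backward stable in each factor. When it terminates, it returns the eigenvalues of an $\eta$-perturbation. Here $\eta$ is the unit roundoff times a polynomial in $nd$ and the number of sweeps.

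Theorem A thus gives a polynomial eigensolver that is backward stable in the same sense as QZ is for pencils, with no hypothesis on the structure of the rounding errors. It does not decide whether ordinary QZ has graded errors. As with QZ, termination is not guaranteed. The next theorem has no such caveat.

**Theorem B (complexity).** *Fix $\beta>0$. Let the entries of $P$ be binary floating-point numbers whose exponents have at most $L'$ bits. Let $0<\varepsilon,\theta\le\frac12$ and $L=\log(2nd/(\varepsilon\theta))$. A randomized algorithm using*
$$O\big(d\,n^{\omega+\beta}(L+L')^{O(1)}\big)$$
*bit operations returns, with probability at least $1-\theta$, pairs $(\hat\lambda_i,\hat v_i)$, $1\le i\le nd$, with the following properties.*

*(i) They are exactly the complete set of eigenpairs of one polynomial $\tilde P$ with $\|\tilde P-P\|_P\le\varepsilon$.*

*(ii) There is a polynomial $Q=\sum B_jz^j$ with $\|B_j-A_j\|\le\varepsilon\|A_j\|$ whose $nd$ eigenpairs satisfy $|\hat\lambda_i-\lambda_i|\le\varepsilon|\lambda_i|$ and $\|\hat v_i-v_i\|\le\varepsilon$, with $\|v_i\|=1$.*

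The algorithm reduces the problem to $O(dL)$ independent ordinary eigenproblems of order $O(nL)$. The output contains $dn^2$ numbers, so the dependence on $d$ is optimal up to logarithms. The dependence on $n$ matches that of diagonalizing a single matrix [3].

Call a polynomial *simple* if it has $nd$ distinct, finite, nonzero eigenvalues. For simple $P$, take unit right eigenvectors $v_i$ and left (row) eigenvectors $y_i$ with $y_iP'(\lambda_i)v_i=1$. Put
$$\kappa_i=\|y_i\|\,w(|\lambda_i|)/|\lambda_i|,\qquad \kappa=\sum_i\kappa_i. \tag{1}$$
Each $\kappa_i$ is at most the usual relative condition number of $\lambda_i$ [19].

**Theorem C (localization).** *Order eigenvalues by increasing modulus.*

*(i) If $P$ is simple, then for every $i$,*
$$(1+d\kappa)^{-1}\le|\lambda_i|/\alpha_{\lceil i/n\rceil}\le1+d\kappa .$$

*(ii) For every $P$ and $0<\varepsilon\le1$ there is $Q=\sum B_jz^j$ with $\|B_j-A_j\|\le\varepsilon\|A_j\|$ such that every $|\lambda_i(Q)|$ is within a factor $O(n^2d^2\varepsilon^{-1}\log(2nd/\varepsilon))$ of $\alpha_{\lceil i/n\rceil}$. A Gaussian perturbation works with probability at least $\frac12$.*

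*(iii) For every $\chi>1$ there is $q\in(0,1)$ with the following property. In every even degree $d$, some real symmetric $2\times2$ polynomial has all coefficients of condition number at most $\chi$, and yet $|\lambda_i|/\alpha_{\lceil i/2\rceil}=O_\chi(q^{d/4})$ for some $i$.*

The example $zI+\operatorname{diag}(1,0)$ shows that the factor $\varepsilon^{-1}$ in (ii) is necessary.

**Sources of ideas.** Step 2 in §2.1 is a graded version of an argument going back to Van Dooren and Dewilde [22]; compare [20]. The new point is Step 1, which turns ordinary errors into graded ones. Section 4 adapts the pseudospectral area and second-singular-value arguments of [3, 4]. The rings and Fourier transforms in Section 5 follow the idea of [12, 15].

## 2. Proof of Theorem A

For any positive nondecreasing sequence $\alpha$, write
$$P[M,\alpha](z)=\sum_{j=0}^d\frac{M_jz^j}{\alpha_1\cdots\alpha_j},\qquad |M|=\max_j\|M_j\|.$$
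Our input is $a_0P[M,\alpha]$ with $|M|\le1$. If $\tilde P=a_0P[\tilde M,\alpha]$, then $\|\tilde P-P\|_P=|\tilde M-M|$.

The construction of $\tilde M$ below uses only that $|M|\le1$ and that $\alpha$ is nondecreasing. In particular, approximate tropical roots can be used.

### 2.1. Part (i)

**Step 1: moving the errors outside the product.** We find matrices $T_i=I+X_i$, $0\le i\le s$, with
$$(\Delta+E_i)T_i=T_{i-1}\Delta,\qquad \|X_i\|\le2ds\eta. \tag{2}$$

Let $\delta_1,\dots,\delta_d\ge1$ be the diagonal values of $\Delta$. For given $R_1,\dots,R_s$, consider the equations $\Delta X_i-X_{i-1}\Delta=R_i$. Their $(p,q)$ blocks read
$$\delta_pX_i^{pq}-\delta_qX_{i-1}^{pq}=R_i^{pq}.$$
If $\delta_p\ge\delta_q$, solve forward from $X_0^{pq}=0$. Otherwise solve backward from $X_s^{pq}=0$. In both cases all multipliers are at most $1$, so each block has norm at most $s\max\|R_i\|$. This defines a linear solution operator with $\max\|X_i\|\le ds\max\|R_i\|$.

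Equation (2) is this system with $R_i=-E_i(I+X_i)$. Since $ds\eta\le\frac12$, the contraction principle gives (2). Telescoping,
$$(\Delta+E_1)\cdots(\Delta+E_s)=T_0\Delta^sT_s^{-1}.$$
With $\Lambda=\alpha_1\Delta^s=\operatorname{diag}(\alpha_jI_n)$, we obtain
$$T_0^{-1}\tilde{\mathcal L}(z)=J(z)Z,\qquad J(z)=\Lambda(S_++F_+)-z(S_-+F_-).$$
Here $S_++F_+=T_s^{-1}(S_++E_+Z^*)$ and $S_-+F_-=T_0^{-1}(S_-+E_-Z^*)$. Hence $\|F_\pm\|\le\eta_1$ for some $\eta_1=O(ds\eta)$.

**Step 2: restoring the companion structure.** Let $J_0(z)=\Lambda S_+-zS_-$. We find $Y=I+X$, with block columns $Y_0,\dots,Y_d$, such that
$$(S_++F_+)Y_0=0,\qquad (S_-+F_-)Y_d=0,$$
$$\Lambda(S_++F_+)Y_k=\alpha_k(S_-+F_-)Y_{k-1}\quad(1\le k\le d). \tag{3}$$

For $1\le j\le d$, let $f_{j,k}$ and $g_{j,k}$ be the $j$th blocks of $F_+Y_k$ and $F_-Y_k$. The equations become
$$X_{j,0}=-f_{j,0},\qquad X_{j-1,d}=-g_{j,d},$$
$$\alpha_j(X_{j,k}+f_{j,k})=\alpha_k(X_{j-1,k-1}+g_{j,k-1})\quad(1\le j,k\le d).$$
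Treat $f$ and $g$ as given, and set $X_{0,0}=0$. On the block diagonals with $j\ge k$, solve forward from column $0$, with multipliers $\alpha_k/\alpha_j\le1$. On those with $j<k$, solve backward from column $d$, with multipliers $\alpha_j/\alpha_k\le1$.

Every block of the solution has norm at most $(2d+1)\eta_1\|Y\|$. The resulting affine map on $X$ has Lipschitz constant at most $D(2d+1)\eta_1$, which is small if $c$ is. Its fixed point solves (3) and satisfies
$$\|X_{j,k}\|=O(d\eta_1),\qquad\|X\|\le\tfrac14. \tag{4}$$
Put $W=(S_-+F_-)YS_-^*$. Then $\|W-I\|<1$, and (3) says exactly that $J(z)Y=WJ_0(z)$.

**Step 3: the polynomial.** Complete $Z$ to a unitary matrix $[Z\ Z']$. Choose an invertible $U$ with $\|U-MZ'\|\le\eta$, and put $M^\sharp=UZ'^*$. Then $\|M^\sharp-M\|\le2\eta$. Set $\tilde M=M^\sharp Y$. Since $\|M\|\le\sqrt D$, (4) gives
$$|\tilde M-M|=O(d^2\eta_1+\eta)=O(d^3s\eta).$$
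Moreover,
$$\begin{bmatrix}J\\M^\sharp\end{bmatrix}[Z\ Z']=\begin{bmatrix}T_0^{-1}\tilde{\mathcal L}&*\\0&U\end{bmatrix},\qquad \begin{bmatrix}J\\M^\sharp\end{bmatrix}Y=\begin{bmatrix}W&0\\0&I\end{bmatrix}\begin{bmatrix}J_0\\\tilde M\end{bmatrix}.$$

Let $\pi(z)$ be the block column with entries $z^jI/(\alpha_1\cdots\alpha_j)$. Then $J_0\pi=0$ and $\tilde M\pi=P[\tilde M,\alpha]$. Also $\det(J_0S_+^*)=\det\Lambda$ and $\det[S_+^*\ \pi]=\pm1$. Therefore
$$\det\begin{bmatrix}J_0\\\tilde M\end{bmatrix}=\pm\det\Lambda\,\det P[\tilde M,\alpha].$$
This proves the determinant identity.

Finally, let $\tilde{\mathcal L}(\lambda)x=0$ and $y=Y^{-1}Zx$. Then $J_0(\lambda)y=0$ and $\tilde My=0$. Hence $y=\pi(\lambda)y_0$, and every block $y_j$ lies in $\ker\tilde P(\lambda)$.

Suppose the largest block $v$ of $Zx=y+Xy$ has index $j$. Then $\|y\|\le2\sqrt D\|v\|$, and (4) gives $\|v-y_j\|=O(d^2\eta_1)\|v\|$. Consequently
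$$\|P(\lambda)v\|\le\|P(\lambda)-\tilde P(\lambda)\|\|v\|+\|\tilde P(\lambda)\|\|v-y_j\|=O(d^4s\eta)\,w(|\lambda|)\|v\|.\qquad\square$$

### 2.2. Part (ii)

**Lemma 1.** *Let $0<\rho\le1$ and $R=64d^2/\rho^2$. Suppose $|M|\le2$, $\sigma_n(M_k)\ge\rho$ and $\alpha_{k+1}\ge R\alpha_k$ for some $0<k<d$. Obtain $\alpha'$ by multiplying $\alpha_{k+1},\dots,\alpha_d$ by $t\ge1$. Then there is $M'$ with $|M'-M|\le\rho/d$ such that the spectrum of $P[M',\alpha']$ is that of $P[M,\alpha]$ with the $n(d-k)$ largest eigenvalues multiplied by $t$.*

*Proof.* For $N$ in the ball $|N-M|\le\rho/2$, split $P[N,\alpha]=U+V+W$ into the terms of degree less than, equal to, and greater than $k$. Define $\Phi_\alpha(N)$ by
$$P[\Phi_\alpha(N),\alpha]=(U+V)V^{-1}(V+W)=P[N,\alpha]+UV^{-1}W .$$
A pair $i<k<j$ contributes
$$N_iN_k^{-1}N_j\prod_{r=1}^{j-k}\frac{\alpha_{i+r}}{\alpha_{k+r}}$$
to block $i+j-k$ of $\Phi_\alpha(N)-N$. The first ratio is at most $1/R$, and the others are at most $1$. Thus
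$$|\Phi_\alpha(N)-N|\le18d/(\rho R)\le\rho/(2d).$$
The same bound holds for $\alpha'$.

Brouwer's theorem, applied to $N\mapsto M+N-\Phi_\alpha(N)$, gives $N$ with $\Phi_\alpha(N)=M$. Put $M'=\Phi_{\alpha'}(N)$. Then $|M'-M|\le\rho/d$.

Up to a nonzero constant, $\det P[M,\alpha]$ equals $\det(U+V)\cdot\det(z^{-k}(V+W))$. Compare $\sigma_n(N_k)\ge\rho/2$ with the geometric series bounding the other terms. The first factor has $nk$ zeros, all in $|z|\le7\alpha_k/\rho$. The second has none in the larger disc $|z|<\rho\alpha_{k+1}/7$. Passing to $(M',\alpha')$ leaves the first factor unchanged and replaces $z$ by $z/t$ in the second. $\square$

**The preprocessing.** Take $\rho=\varepsilon/6$. At every $k$ with $\alpha_{k+1}/\alpha_k\ge2R$, do the following.

- Divide $\alpha_{k+1},\dots,\alpha_d$ by the power of two $t_k$ that brings this ratio into $[R,2R)$.
- Using an SVD, replace $M_k$ by a matrix within distance $4\rho$ whose singular values lie in $[3\rho,1]$.

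Now $s=O(d\log(2d/\varepsilon))$. By §2.1, an $\eta$-perturbation of the new pencil has the spectrum of the new polynomial with $M$ changed by at most $\rho$.

Restore the gaps one at a time by Lemma 1, multiplying the $n(d-k)$ largest eigenvalues by $t_k$. There are fewer than $d$ steps, and each changes $M$ by at most $\rho/d$. So the hypotheses of the lemma persist, and the total change in $M$ is at most $6\rho=\varepsilon$. $\square$

## 3. Perturbation theory relative to the Newton polygon

In this section the weights $a$ are arbitrary. The polynomial $Q=\sum B_jz^j$ is simple, with $\|B_j\|\le a_j$. Define $\lambda_i,v_i,y_i,\kappa_i,\kappa$ for $Q$ as in (1), and let $K\ge\max(1,\kappa)$.

For $X$ of degree at most $d$, and $|z'-z|\le\xi|z|$ with $\xi\le1/d$, termwise estimates give
$$\|X(z)\|\le D\|X\|_a\,w(|z|),\qquad\|X(z')-X(z)\|\le dD\xi\|X\|_a\,w(|z|). \tag{5}$$

**Lemma 2 (small residuals).** *Suppose $|\lambda_i-\lambda_l|\ge g|\lambda_i|$ for all $i\ne l$, where $0<g\le1$, and let $\tau K\le g/4$. If $z\ne0$, $\|x\|=1$ and $\|Q(z)x\|\le\tau w(|z|)$, then for some $i$,*
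$$|z-\lambda_i|\le2\tau K|\lambda_i|,\qquad\operatorname{dist}(x,\mathbb Cv_i)\le3\tau K/g.$$

*Proof.* The residue of $Q^{-1}$ at $\lambda_l$ is $v_ly_l$. For $0\le k<d$, the function $z^kQ(z)^{-1}$ vanishes at infinity, so
$$z^kQ(z)^{-1}=\sum_l\frac{\lambda_l^k\,v_ly_l}{z-\lambda_l}.$$
Choose $k$ with $w(|z|)=a_k|z|^k$. If $k=d$, multiply the identity for $d-1$ by $z$. Since $a_k|\lambda_l|^k\le w(|\lambda_l|)$, in either case
$$w(|z|)\,\|Q(z)^{-1}\|\le\sum_l\kappa_l\frac{\max(|z|,|\lambda_l|)}{|z-\lambda_l|}. \tag{6}$$
Hence $|z-\lambda_i|\le\tau K\max(|z|,|\lambda_i|)$ for some $i$, which gives the first claim.

For $l\ne i$, the gap hypothesis now yields
$$|z-\lambda_l|\ge\tfrac g2\max(|\lambda_i|,|\lambda_l|)\ge\tfrac g3\max(|z|,|\lambda_l|).$$
Let $\Pi$ be the orthogonal projection onto $v_i^\perp$. The bound (6) holds for $\Pi Q(z)^{-1}$ with the $i$th term deleted. Thus $\|\Pi x\|\le(3K/g)\|Q(z)x\|/w(|z|)$. This inequality extends to $z=\lambda_i$ by continuity. $\square$

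**Lemma 3 (interpolation).** *The row polynomials $\ell_i(z)=y_iQ(z)/(z-\lambda_i)$ have degree less than $d$ and satisfy*
$$\ell_i(\lambda_l)v_l=\delta_{il},\qquad w(|\lambda_i|)\,\|\ell_i\|_a\le d\kappa_i .$$

*Proof.* The first identity follows from the definitions. The coefficient of $z^j$ in $\ell_i$ is
$$\sum_{k>j}y_iB_k\lambda_i^{k-j-1}=-\sum_{k\le j}y_iB_k\lambda_i^{k-j-1}.$$
If $|\lambda_i|\le\alpha_{j+1}$, then $\hat a_k|\lambda_i|^k\le\hat a_j|\lambda_i|^j$ for all $k>j$, and we use the first sum. Otherwise the same inequality holds for all $k\le j$, and we use the second. Either way, the coefficient has norm at most $d\|y_i\|\hat a_j/|\lambda_i|$. $\square$

**Lemma 4 (one polynomial for all pairs).** *Suppose $|\hat\lambda_i-\lambda_i|\le\xi|\lambda_i|$ and $\|\hat v_i-v_i\|\le\xi$ for all $i$, where $\xi\le1/(4D^3K)$. Then some $\tilde Q$ with leading coefficient $B_d$ satisfies*
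$$\tilde Q(\hat\lambda_i)\hat v_i=0\ \text{ for all } i,\qquad\|\tilde Q-Q\|_a\le4D^3K\xi .$$

*Proof.* On matrix polynomials of degree at most $d$, define the linear maps
$$r_i(X)=X(\hat\lambda_i)\hat v_i-X(\lambda_i)v_i,\qquad\mathcal TX=\sum_ir_i(X)\,\ell_i .$$
By (5), $\|r_i(X)\|\le2D^2\xi\|X\|_a\,w(|\lambda_i|)$. Lemma 3 then gives $\|\mathcal T\|\le2D^3K\xi\le\frac12$.

Put $\tilde Q=(I+\mathcal T)^{-1}Q$. The norm bound follows from the Neumann series. The leading coefficient is unchanged because $\deg\ell_i<d$. Evaluating $\tilde Q+\mathcal T\tilde Q=Q$ at $\lambda_i$ and applying it to $v_i$ gives $\tilde Q(\hat\lambda_i)\hat v_i=0$. $\square$

### Proof of Theorem C(i)

We prove the statement for $Q$ and the general weights $a$. Row polynomials of degree less than $d$ form a space of dimension $nd$. By Lemma 3, each such polynomial $p$ equals $\sum_i(p(\lambda_i)v_i)\ell_i$.

Fix $k$, and suppose $R=|\lambda_{nk}|/\alpha_k>1$. By counting dimensions, there is a row polynomial $p\ne0$ of degree less than $k$ with $p(\lambda_i)v_i=0$ for all $i<nk$. For $i\ge nk$ we have $|\lambda_i|\ge R\alpha_k$, so
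$$|p(\lambda_i)v_i|\le\|p\|_a\sum_{j<k}\hat a_j|\lambda_i|^j\le\|p\|_a\frac{w(|\lambda_i|)}{R-1}.$$
Lemma 3 gives $\|p\|_a\le d\kappa\|p\|_a/(R-1)$. Hence $R\le1+d\kappa$, which is the upper bound.

For the lower bound, apply this to $z^dQ(1/z)$ with the weights reversed. The eigenvalues and tropical roots are inverted. The normalized left eigenvectors become $-\lambda_i^{d-2}y_i$, so each $\kappa_i$ is unchanged. $\square$

### Proof of Theorem C(iii)

For $k\in\mathbb Z$, let $e_k\in\mathbb R^2$ be the coordinate vector indexed by $k\bmod2$. Put $f(z)=\sum_{k\in\mathbb Z}q^{2k^2}z^ke_k$. Since $2k^2+2l^2=(k+l)^2+(k-l)^2$,
$$f(z)f(z)^T=\sum_{j\in\mathbb Z}q^{j^2}U_jz^j,\qquad U_j=\sum_{k+l=j}q^{(k-l)^2}e_ke_l^T .$$

Each $U_j$ is symmetric, and is diagonal or antidiagonal. Its two nonzero entries are among the four sums $\sum_{k\equiv r\,(4)}q^{k^2}$. These sums tend to infinity as $q\to1$. They differ by at most $2$, the total variation of $k\mapsto q^{k^2}$. So we can fix $q$ such that every $U_j$ has condition number at most $\chi$. Constants below depend only on $q$.

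Let $d=2N$ and $P(z)=\sum_{|j|\le N}q^{j^2}U_jz^{N+j}$. On $|z|=1$, the matrix $z^{-N}P(z)$ is within $O(q^{N^2})$ of the bounded singular matrix $ff^T$. Hence $|\det P|=O(q^{N^2})$ there. The leading coefficient of $\det P$ has order $q^{2N^2}$, so Jensen's formula gives
$$\prod_{i>2N}|\lambda_i|\le\prod_i\max(1,|\lambda_i|)=O(q^{-N^2}).$$
On the other hand,
$$\prod_{i>2N}\alpha_{\lceil i/2\rceil}=(\hat a_N/\hat a_{2N})^2\ge(\|A_N\|/\|A_{2N}\|)^2\ge\mathrm{const}\cdot q^{-2N^2}.$$
One of these $2N$ ratios $|\lambda_i|/\alpha_{\lceil i/2\rceil}$ is therefore $O(q^{N/2})$. $\square$

## 4. Random perturbation regularizes all scales at once

Let the weights satisfy $\|A_j\|\le a_j/2$, and let $0<\theta<1$. Put $\Gamma=3\sqrt n+2\sqrt{\log(8D/\theta)}$ and take $0<\gamma\le1/(2\Gamma)$. Define
$$\rho=\frac\gamma n\sqrt{\frac\theta{4D}},\quad H=1+\log\frac4\rho,\quad K=\frac{4n^{3/2}d}{\gamma}\sqrt{\frac H\theta},\quad g=\Big(\frac\gamma{16D^4K}\Big)^3 .$$
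Let $B_j=A_j+\gamma a_jG_j$, where all entries of the $G_j$ are independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$. Let $Q=\sum B_jz^j$.

**Proposition 5.** *Almost surely $Q$ is simple. With probability at least $1-\theta$, all of the following hold.*

*(a) $\|G_j\|\le\Gamma$, and hence $\|B_j\|\le a_j$, for all $j$.*

*(b) Each $\log|\lambda_i|$ is within $H-1$ of some $\log\alpha_k$.*

*(c) $\kappa\le K$.*

*(d) $|\lambda_i-\lambda_l|\ge g|\lambda_i|$ for all $i\ne l$.*

*Proof.* Failure of simplicity is an algebraic condition on those $B_j$ with $a_j>0$. It is a proper condition, as $z^dI-\operatorname{diag}(1,\dots,n)$ shows. So it has probability zero.

We use two estimates, valid for any fixed matrix $A$ and Gaussian $G$ (the second for $n\ge2$):
$$\Pr[\sigma_n(A+G)\le t]\le n^2t^2,\qquad\Pr[\sigma_{n-1}(A+G)\le t]\le n^6t^8. \tag{7}$$
In the first event, some column lies within $t\sqrt n$ of the span of the others. For each column, the conditional probability of this is at most $nt^2$.

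In the second event, $A+G$ has norm at most $t$ on some two-dimensional subspace. Choosing a $2\times2$ minor of maximal modulus gives a basis of that subspace with entries bounded by $1$ and with an identity submatrix. So two columns each lie within $t\sqrt n$ of the span of the remaining $n-2$. For each pair, the conditional probability is at most $(nt^2)^4$. Union bounds give (7).

For fixed $z$, the matrix $Q(z)$ has the law of $P(z)+\gamma bG$ with $b=(\sum a_j^2|z|^{2j})^{1/2}\ge w(|z|)$. Thus (7) bounds the corresponding probabilities for $Q(z)/w(|z|)$, with $t/\gamma$ in place of $t$ on the right.

We show that each of (a)–(d) costs at most $\theta/4$ in probability.

**(a)** A real standard Gaussian matrix has norm exceeding $2\sqrt n+t$ with probability at most $e^{-t^2/2}$ [6]. Apply this to the real and imaginary parts of each $\sqrt2\,G_j$.

**(b)** By (7), except with probability $\theta/4$, we have $\sigma_n(B_j)\ge\rho a_j$ for all $j$. Put $R=4/\rho$, and suppose $|z|$ is not within a factor $R$ of any tropical root. Then there is an index $k$ with $w(|z|)=a_k|z|^k$ and $\hat a_j|z|^j\le R^{-|j-k|}w(|z|)$ for all $j$. Given (a),
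$$\sigma_n(Q(z))\ge\big(\rho-2/(R-1)\big)w(|z|)>0 .$$

**(c)** Let $\Omega$ be the open set where $\log|z|$ is at distance less than $H$ from some $\log\alpha_k$. Let $\mu$ be area measure divided by $\pi|z|^2$. Then $\mu(\Omega)\le4dH$. By (7),
$$\mathbb E\,\mu\{z\in\Omega:\sigma_n(Q(z))\le t\,w(|z|)\}\le4dHn^2t^2/\gamma^2 .$$
Near $\lambda_i$ we have $w(|z|)\|Q(z)^{-1}\|\sim\kappa_i|\lambda_i|/|z-\lambda_i|$. So as $t\to0$, the set above contains disjoint discs around the $\lambda_i\in\Omega$, of measure $(1-o(1))t^2\kappa_i^2$. Fatou's lemma gives
$$\mathbb E\sum_{\lambda_i\in\Omega}\kappa_i^2\le4dHn^2/\gamma^2 .$$
Markov's inequality, (b) and Cauchy–Schwarz now give (c).

**(d)** Assume (a)–(c), and suppose that after relabelling $|\lambda_2-\lambda_1|<g|\lambda_1|$. Let $f=\ell_1(\lambda_1)$. By Lemma 3 and (5),
$$fv_1=1,\qquad\|f\|\le D^2K,\qquad|fv_2|=|(\ell_1(\lambda_1)-\ell_1(\lambda_2))v_2|\le D^3Kg\le\tfrac12 .$$
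So the component of $v_1$ orthogonal to $v_2$ has norm at least $1/(2D^2K)$. For $n=1$ this is already a contradiction.

Let $n\ge2$ and $|z-\lambda_1|\le g|\lambda_1|$. By (5),
$$\|Q(z)v_1\|\le D^2g\,w(|\lambda_1|),\qquad\|Q(z)v_2\|\le2D^2g\,w(|\lambda_1|).$$
Also $w(|\lambda_1|)\le2w(|z|)$. Restricting $Q(z)$ to the span of $v_1$ and $v_2$ gives
$$\sigma_{n-1}(Q(z))\le16D^4Kg\,w(|z|)=\gamma g^{2/3}w(|z|).$$
This holds on a disc in $\Omega$ of measure at least $g^2/2$. By (7), the subset of $\Omega$ where it holds has expected measure at most $4dHn^6g^{16/3}$. So the event has probability at most $8dHn^6g^{10/3}$. This is at most $\theta/4$, because $32dH/\theta\le K^2$, $n^6\le K^4$ and $g\le K^{-3}$. $\square$

**Proof of Theorem C(ii).** Take $a_j=2\|A_j\|$, $\theta=\frac12$ and $\gamma=\varepsilon/(2\Gamma)$. These weights have the same tropical roots as $P$, and $K=O(n^2d\varepsilon^{-1}\log(2nd/\varepsilon))$. Apply Proposition 5 and the weighted form of Theorem C(i). $\square$

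## 5. Proof of Theorem B

### Step 1: perturb

Choose powers of two $a_j$ with $2\|A_j\|\le a_j\le8n\|A_j\|$, and put $a_j=0$ if $A_j=0$. These can be read off from the largest entries. From now on, $w$ and $\alpha_k$ refer to these weights. The numbers $t_k=\log_2\alpha_k$ are rational, and an upper convex hull computation finds them exactly.

Apply Proposition 5 with failure probability $\theta/2$ and $\gamma=\varepsilon/(16n\Gamma)$, and assume its conclusions. Then
$$\|B_j-A_j\|\le\tfrac\varepsilon2\|A_j\|, \tag{8}$$
and $H$, $\log K$ and $\log(1/g)$ are all $O(L)$.

For a small absolute constant $c_0$, choose an integer $m\ge28$, with $m=O(L)$, so that
$$\delta=2^{-m},\qquad\tau=40Dm\delta,\qquad\xi=6\tau K/g\qquad\text{satisfy}\qquad\xi\le\frac{c_0\,\varepsilon g}{nD^3K}. \tag{9}$$

The algorithm uses only $O(L)$ bits of each entry of $B_j/a_j$. Box–Muller sampling supplies the Gaussians to this accuracy at cost $L^{O(1)}$ each, with total failure probability at most $\theta/4$. The exact polynomial $Q$ is needed only in the analysis.

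### Step 2: cover the spectrum by $O(dL)$ sectors

Start with the $O(dH)$ dyadic intervals of length $1/32$ that meet $\bigcup_k[t_k-2H,t_k+2H]$. By Proposition 5(b), they contain every $\log_2|\lambda_i|$.

For an interval $[t,t+h)$, let $\nu$ be the number of indices $k$ with $|t_k-t|\le48h$. Bisect the interval if $48h\nu>1$, and repeat. All final intervals have $h\ge1/(96d)$, so there are $O(\log2d)$ levels.

At each level, each $t_k$ is counted by at most $97$ intervals. The two children of a bisected interval have reciprocal lengths summing to $4/h<192\nu$. Hence
$$\sum_{\text{final intervals}}1/h=O(dH+d\log2d)=O(dL). \tag{10}$$

For each final interval, cut the ring $2^t\le|z|<2^{t+h}$ into $1/h$ equal sectors. For the $p$th sector, $0\le p<1/h$, use the coordinate
$$z(u)=2^te^{2\pi iph}e^{32hu}.$$
The sector is covered by the image of $|u|\le\frac14$.

### Step 3: approximate on each sector

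Fix a final interval, and choose $k$ with $w(2^t)=a_k2^{kt}$. Put $b_j=a_j2^{jt}/w(2^t)$.

The convex function $\varphi(x)=\log_2w(2^x)$ has subgradient $k$ at $t$. Its slope varies by at most $\nu$ on $[t-48h,t+48h]$. Therefore
$$\log_2a_j+j(t\pm48h)\le\varphi(t\pm48h)\le\varphi(t)\pm48hk+1,$$
and so
$$b_j\le2^{1-48h|j-k|}\le2e^{-33h|j-k|}. \tag{11}$$

Define the entire function
$$F(u)=\frac{e^{-32hku}\,Q(z(u))}{2D\,w(2^t)}=\sum_{l\ge0}F_lu^l .$$
Since $w(|z|)\ge a_k|z|^k$, for every vector $x$ we have
$$\|Q(z(u))x\|\le2D\,w(|z(u)|)\,\|F(u)x\|. \tag{12}$$
The Taylor coefficients are
$$F_l=\frac1{2D}\sum_{j:\,a_j>0}\frac{B_j}{a_j}\,b_j\,\frac{(32h(j-k))^l}{l!}\,e^{2\pi ijph}.$$
By (11), the $j$th term has norm at most $e^{-h|j-k|}/D$. Thus $\|F_l\|\le1$, and dropping the terms with $|j-k|>m/h$ changes $F_l$ by at most $e^{-m}\le\delta/2$.

For each $l<m$, group the remaining terms by $j$ modulo $1/h$. One FFT of length $1/h$ per matrix entry then evaluates the sum for all sectors of the ring. All scalar factors are at most $e^{32m}$ in modulus. So fixed-point arithmetic with $O(L)$ bits gives approximations with $\|\hat F_l-F_l\|\le\delta$. By (10), the total cost is $O(dn^2L^3)$ arithmetic operations and scalar function evaluations.

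For each sector, let
$$T(u)=u^mI+\sum_{l<m}\hat F_lu^l .$$
Summing geometric series gives
$$\|T(u)-F(u)\|\le5\delta\qquad(|u|\le\tfrac12). \tag{13}$$
Let $\mathcal C$ be the block companion matrix of $T$, of order $N=nm$:
$$(\mathcal Cx)_l=x_{l+1}\quad(0\le l<m-1),\qquad(\mathcal Cx)_{m-1}=-\sum_{l<m}\hat F_lx_l .$$
Then $\det(uI-\mathcal C)=\det T(u)$ and $\|\mathcal C\|=O(\sqrt m)$.

### Step 4: solve the small eigenproblems

We use [3, Theorem 1.6]. Given an $N\times N$ matrix $A$ with $\|A\|\le1$ and a tolerance $\delta'$, it returns $V$ and a diagonal $\Lambda$ with
$$\|A-V\Lambda V^{-1}\|\le\delta',\qquad\|V\|\|V^{-1}\|\le32N^{2.5}/\delta',$$
with probability at least $1-14/N$. It uses $O(N^{\omega+\beta}\log^2(N/\delta'))$ operations on numbers of $O(\log^4(N/\delta')\log N)$ bits. Here $N\ge28$, so the success probability is at least $\frac12$.

Apply this to a rescaled $\mathcal C$, asking for error $\delta/(4N)$ in $\mathcal C$. To check the output, compute an approximate inverse $W$ of $V$ by fast inversion at polylogarithmic precision [7]. Accept if
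$$\|I-VW\|_F\le\tfrac12\quad\text{and}\quad\|(\mathcal CV-V\Lambda)W\|_F\le\delta/2.$$
Successful runs pass this test. Any accepted run satisfies $\|\mathcal C-V\Lambda V^{-1}\|\le\delta$, since $V^{-1}=W(VW)^{-1}$.

With $O(L)$ attempts per sector, all sectors succeed except with probability $\theta/4$. We then know, for each sector, all the exact eigenpairs $(u,x)$ of some matrix $\mathcal C+E$ with $\|E\|\le\delta$. For each eigenpair with $|u|\le\frac12$, record the *candidate* $(z(u),x_0/\|x_0\|)$.

**Every candidate is near an eigenpair of $Q$.** Let $E$ be any matrix with $\|E\|\le\delta$. Suppose $(\mathcal C+E)x=ux$, with $\|x\|=1$ and $|u|\le\frac12$.

The first $m-1$ block rows give $\|x_{l+1}-ux_l\|\le\delta$, hence $\|x_l-u^lx_0\|\le2\delta$. Thus $1\le2\|x_0\|+2m\delta$, so $\|x_0\|\ge\frac14$. The last block row gives $\|T(u)x_0\|\le(4m+2)\delta$. By (13),
$$\|F(u)x_0\|\le20m\delta\,\|x_0\|. \tag{14}$$
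By (12), $\|Q(z(u))x_0\|\le\tau w(|z(u)|)\|x_0\|$. Lemma 2 gives an index $i$ with
$$|z(u)-\lambda_i|\le2\tau K|\lambda_i|,\qquad\operatorname{dist}(x_0/\|x_0\|,\mathbb Cv_i)\le3\tau K/g. \tag{15}$$
We say that the candidate *belongs to* $i$.

**Every index has a candidate.** Write $\lambda_i=z(u_0)$ in some sector, with $|u_0|\le\frac14$. Put $r=5\tau K$, and consider the disc $|u-u_0|\le r/(32h)$. Its radius is at most $3dr$, so by (9) it lies in $|u|\le\frac12$.

On this disc, $|z(u)-\lambda_i|\le2r|\lambda_i|$. Hence, for $l\ne i$,
$$|z(u)-\lambda_l|\ge(g-2r)|\lambda_l|>2\tau K|\lambda_l|. \tag{16}$$
On its boundary we also have $|z(u)-\lambda_i|\ge r|\lambda_i|/2>2\tau K|\lambda_i|$. So Lemma 2 and (12) imply $\sigma_n(F(u))>20m\delta$ on the boundary.

By (13) and (14), both $F+\zeta(T-F)$ and $uI-\mathcal C-\zeta E$ are invertible on the boundary for all $\zeta\in[0,1]$. By the argument principle, $\det F$, $\det T$ and $\det(uI-\mathcal C-E)$ have equally many zeros in the disc. Since $\det F(u_0)=0$, the disc yields a candidate. By (16), that candidate belongs to $i$.

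### Step 5: merge

Round the candidates to relative accuracy $\tau$. Consider them in the coordinates $(\log|z|,\arg z\bmod2\pi)$. Candidates belonging to the same index are within $O(\xi)$ of each other. Candidates belonging to different indices are at least a constant times $g$ apart.

Use a grid whose mesh is a small constant times $g$. Scan the candidates, and keep one only if no previously kept candidate lies in the same or an adjacent cell. Since $\xi\le c_0g$, exactly one candidate survives for each index. There are $O(ndL^2)$ candidates, so with a balanced search tree this step costs $nd(L+L')^{O(1)}$ bit operations.

Output the survivors $(\hat\lambda_i,\hat v_i)$. The $\hat\lambda_i$ are distinct. By (15), after choosing the phase of each $v_i$,
$$|\hat\lambda_i-\lambda_i|\le\xi|\lambda_i|,\qquad\|\hat v_i-v_i\|\le\xi .$$
Together with (8), this proves (ii).

Lemma 4 gives a polynomial $\tilde P$ for which all the output pairs are exact. Its leading coefficient is invertible, so these $nd$ pairs are all of its eigenpairs. Since $\|\cdot\|_P\le8n\|\cdot\|_a$,
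$$\|\tilde P-P\|_P\le\frac\varepsilon2+8n\cdot4D^3K\xi\le\varepsilon .$$
This proves (i).

Step 4 makes $O(dL^2)$ calls on matrices of order $O(nL)$, at precision $L^{O(1)}$. All other steps cost $dn^2(L+L')^{O(1)}$ bit operations. This gives the stated complexity. $\square$
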